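\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\widehat{\mathbf{h}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Ka}{\mathcal{K}_{\alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\begin{document}
\title{Nested Rate-Splitting for the MISO Broadcast Channel with More Partial-CSIT Users than Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with $M$ antennas and power $P$ serves $K_\alpha$ users whose channels it knows up to an error of power $P^{-\alpha}$, together with any number of users whose channels it knows only statistically. For $K_\alpha=M$, Mao, Piovano and Clerckx found the Degrees-of-Freedom (DoF) region. It is achieved by Rate-Splitting (RS), and the sum-DoF is $1+(M-1)\alpha$. We treat $K_\alpha>M$ and show that this value is then exceeded for every $0<\alpha<1$. We determine the entire DoF region for $K_\alpha=M+1$. For $M\le K_\alpha\le 2M-1$ the optimum sum-DoF is
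$1+(M-1)\alpha+\frac{K_\alpha-M}{M+1}\min\{\alpha,1-\alpha\}$.
For all $M$, $K_\alpha$ and $\alpha$, its excess over one is $(M-1)\min\{1,\alpha\log_M K_\alpha\}$ within a factor of four. For every fixed $0<\alpha<1$ it tends to $M$ as $K_\alpha$ grows, and we find the exact exponent and constant of this convergence. The schemes superpose layers that are decoded by nested sets of users. The converses hold for arbitrary codes.
\end{abstract}

\section{Introduction}
Cellular networks that carry Internet of Things (IoT) traffic have many more devices than transmit antennas, and their Channel State Information at the Transmitter (CSIT) is inaccurate. The basic model for this situation is the overloaded Multiple-Input Single-Output (MISO) Broadcast Channel (BC) with partial CSIT.

Without overloading, the DoF of this channel are known. Davoodi and Jafar \cite{DJ} used aligned image sets to bound the sum-DoF of $K$ users of CSIT quality $\alpha$ by $1+(K-1)\alpha$. For $K\le M$, RS attains this bound \cite{JC16} and the whole DoF region \cite{PC}. Mao, Piovano and Clerckx \cite{MPC}, extending \cite{PJC}, added users without CSIT (``$0$-users'') to exactly $M$ users of quality $\alpha$ (``$\alpha$-users''). Their main theorem states that the DoF region consists of the nonnegative tuples with
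\begin{equation}\label{eq:old}
\sum_{k\in\cS}d_k+\sum_{k\in\mathcal K_0}d_k\le 1+(|\cS|-1)\alpha
\end{equation}
for all nonempty sets $\cS$ of $\alpha$-users, where $\mathcal K_0$ is the set of $0$-users.

In that result the users who supply CSIT do not overload the array, so the bound of \cite{DJ}, which ignores the number of antennas, is still tight. The general overloaded case is noted in \cite{JC19} as requiring further ideas. To our knowledge, the best available bounds on the sum-DoF $d_\Sigma$ of $K_\alpha>M$ users of quality $\alpha$ are
\[
1+(M-1)\alpha\le d_\Sigma\le\min\{M,\,1+(K_\alpha-1)\alpha\}.
\]
The lower bound schedules $M$ users at a time. This is DoF-optimal both without CSIT and with perfect CSIT. We show that it is suboptimal everywhere in between.

\textit{Contributions:}
\begin{enumerate}
\item We introduce nested RS. A user who does not decode a power layer in one time slot collects side information there, and uses it to remove that layer in other slots.
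\item We prove an outer bound that accounts for the number of antennas and allows arbitrary CSIT qualities (Proposition~\ref{prop:outer}).
\item We find the DoF region for $M+1$ $\alpha$-users and any number of $0$-users (Theorem~\ref{th:region}). It contains \eqref{eq:old} as a face.
\item We find $d_\Sigma$ exactly for $K_\alpha\le2M-1$, and within a constant factor for all parameters (Theorem~\ref{th:sum}). We also find the sharp asymptotics of $M-d_\Sigma$ as $K_\alpha\to\infty$ (Theorem~\ref{th:large}).
\end{enumerate}
We do not obtain the whole region for $K_\alpha\ge M+2$, or an exact sum-DoF formula covering all $K_\alpha\ge2M$.

Several ingredients are borrowed. Repeating a symbol across slots with different zero-forcing patterns comes from work on alternating CSIT \cite{TJSP,RHC}, and indexing symbols by sets of users comes from \cite{MAT}. In our setting the CSIT does not alternate, and the patterns are created by the power allocation. Our alignment layer adapts the supersymbol of blind interference alignment \cite{GWJ}, with the slot matching of ergodic alignment \cite{NGJV} in place of antenna switching. We also use Tomlinson--Harashima precoding \cite{Tom,HM} and real interference alignment \cite{MOMK,MA}. The converse starts from the collision estimate behind \cite{DJ}. Related collision and multi-scale arguments occur in projection theorems for fractal sets \cite{Kau,LS}.

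\textit{Organization:} Section~\ref{sec:model} gives the model and Section~\ref{sec:scheme} the scheme. Section~\ref{sec:dof} states the results, and Section~\ref{sec:concl} concludes. The main proofs are in the appendices.

\textit{Notations:} We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Logarithms without a subscript have base two. $X=O_p(f(P))$ means that $X/f(P)$ is bounded in probability as $P\to\infty$.

\section{System Model}\label{sec:model}
The transmitter has $M\ge2$ antennas and there are $K$ single-antenna users. In slot $t\in[T]$, user $k$ receives
\[
y_k(t)=\mathbf h_k^\Hm(t)\bx(t)+n_k(t),
\]
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$. Every codeword satisfies $\frac1T\sum_t\|\bx(t)\|^2\le P$.

\subsection{Channel State Information at the Transmitter}
User $k$ has CSIT quality $\alpha_k\in[0,1]$, meaning that
\[
\mathbf h_k(t)=\hh_k(t)+P^{-\alpha_k/2}\mathbf e_k(t).
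\]
The transmitter knows the estimates $\hh_k(t)$ but not the errors $\mathbf e_k(t)$. If $\alpha_k=0$, then $\hh_k=\mathbf 0$. The receivers know all channels and estimates.

The estimates, errors and noises are mutually independent and i.i.d.\ over time. Each error, and each estimate with $\alpha_k>0$, has a density at most $c\exp(-\|\bv\|^2/c)$, where $c$ does not depend on $P$. These assumptions are more specific than the continuity assumed in \cite{MPC}. They cover the i.i.d.\ Rayleigh fading simulated there, and independent fading with bounded densities and bounded support.

\subsection{Heterogeneous CSIT}
Except in Proposition~\ref{prop:outer}, there are two classes of users. The set $\Ka$ has $K_\alpha\ge M$ users of quality $\alpha\in(0,1]$. The set $\mathcal K_0$, which may be empty, has users of quality $0$. Throughout,
\[
\beta\triangleq\min\{\alpha,1-\alpha\}.
\]

\subsection{Messages, Rates and DoF}
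As in \cite{MPC}, the codeword is a function of independent uniform messages $W_1,\dots,W_K$ and of the sequence $\widehat{\mathbf H}$ of all estimates. Rates $R_k(P)$ are achievable if the error probability vanishes as $T\to\infty$. The DoF region $\mathcal D$ is the closure of the set of tuples $d_k=\lim_{P\to\infty}R_k(P)/\log P$. We write
\[
d(\cS)=\sum_{k\in\cS}d_k,\qquad d_0=d(\mathcal K_0),\qquad d_\Sigma=\max_{\mathcal D}d(\Ka).
\]

\section{Nested Rate-Splitting}\label{sec:scheme}
\subsection{An Example}
Let $M=2$, $K_\alpha=3$ and $\alpha=1/2$, and let every symbol carry $1/2$ DoF. In slot $i\in\{1,2,3\}$, send the following:
\begin{itemize}
\item a symbol $s$ of power $P$, the same in all three slots;
\item a new symbol $s_i$ of power $P$, precoded orthogonally to $\hh_i$;
\item two zero-forced private symbols of power $P^{1/2}$, for the two users other than $i$.
\end{itemize}
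In slot $i$, user $i$ receives everything except $s$ at power $P^{1/2}$, so it decodes $s$. In each other slot $j$ it cancels $s$, decodes and cancels $s_j$, and decodes its private symbol. Ten symbols are delivered in three slots. The sum-DoF is $5/3$, whereas $1+(M-1)\alpha=3/2$.

\subsection{Layers}
Fix a small $\epsilon>0$. The transmit signal is a sum of layers that occupy adjacent intervals of power exponents in $[0,1]$. The layer on $[a-w,a]$ has \emph{width} $w$. Its symbols are independent and uniform on
\[
\cQ(a,w)=\big\{P^{(a-w+\epsilon)/2}u:\ u\in\mathbb Z[i],\ |u|\le P^{(w-2\epsilon)/2}\big\}.
\]
Layers of width zero are omitted. A symbol carries $w-2\epsilon$ DoF and has amplitude at most $P^{(a-\epsilon)/2}$, so the power constraint holds for large $P$.

Call a disturbance \emph{negligible} for this layer if it is $O_p(P^{(a-w)/2})$. Rounding removes a negligible disturbance with probability tending to one. The noise and all lower layers are negligible. If $w\le\alpha$, so is the layer's own leakage through the estimation error of an $\alpha$-user.

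All precoders have unit norm, and a zero-forcing precoder is a function of only those estimates to which it is orthogonal. If $\bv$ is independent of $(\hh_k,\mathbf e_k)$, the density bound gives $1/|\mathbf h_k^\Hm\bv|=O_p(1)$. For an $\alpha$-user the same holds with $\hh_k$ in place of $\mathbf h_k$.

In each slot a layer has an \emph{audience} $\cA$, consisting of users who have removed all higher layers. It also has a \emph{decoding set} $\cB\subseteq\cA$, whose members recover the layer and form the audience of the next one. These sets are assigned to the slots in advance, independently of the channels.

Ordinary RS has two layers. The \emph{common layer} lies on top, has any width, and carries one symbol per slot, which all $K$ users decode. The \emph{private layer} lies on $[0,\alpha]$ and carries one zero-forced symbol to each of $M$ $\alpha$-users. Between them we insert layers of the following two kinds, each of width at most $\alpha$.

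\subsection{Repetition Layer}
Let $|\cA|=N$ and $0<N-N'\le M-1$, with $N'\ge1$. A block has one slot for each $N'$-subset $\cB$ of $\cA$, which is the decoding set of that slot. There is one symbol $s_{\cS}$ for each subset $\cS\subseteq\cA$ of size $N'$ or $N'+1$. Slot $\cB$ carries
\[
\bv_{\cB}s_{\cB}+\sum_{i\in\cA\setminus\cB}\bv_{\cB,i}\,s_{\cB\cup\{i\}}.
\]
Here $\bv_{\cB}$ is orthogonal to $\hh_j$ for all $j\in\cA\setminus\cB$, and $\bv_{\cB,i}$ is orthogonal to $\hh_j$ for all $j\in\cA\setminus(\cB\cup\{i\})$. These are at most $M-1$ constraints.

A user $k\in\cA\setminus\cB$ sees only $s_{\cB\cup\{k\}}$, up to a negligible disturbance. Over the block, user $k$ therefore learns every $s_\cS$ with $k\in\cS$ and $|\cS|=N'+1$. In a slot with $k\in\cB$ it cancels these and detects $s_\cB$, so it recovers the layer. The number of symbols per slot is
\begin{equation}\label{eq:rep}
1+\binom{N}{N'+1}\Big/\binom{N}{N'}=1+\frac{N-N'}{N'+1}.
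\end{equation}

\subsection{Alignment Layer}\label{sec:align}
Split $\cA$ into $q\ge M$ equal groups $\cA_1,\dots,\cA_q$, and consider the grid $[M-1]^q$. A \emph{line} $\ell$ is specified by a direction $j\in[q]$ and by values $\ell_i\in[M-1]$ for the coordinates $i\ne j$. A line contains $M-1$ points, and a point lies on $q$ lines. A block has one slot for each of the $q(M-1)^{q-1}$ lines. The decoding set of a line in direction $j$ is $\cA_j$.

\subsubsection{Matching}
Each block has a \emph{template}, drawn independently and known to everyone. For each $k\in\cA_j$ it contains vectors $\bg_{k,1},\dots,\bg_{k,M-1}$, and one vector $\bg'_{k,\ell}$ for each line $\ell$ in direction $j$. All these vectors are independent, and those of user $k$ are distributed as $\hh_k$. For a line $\ell$ in direction $j$, the template prescribes $\bg'_{k,\ell}$ to each $k\in\cA_j$, and $\bg_{k,\ell_i}$ to each $k\in\cA_i$ with $i\ne j$.

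The list prescribed for a line has the same law as the list of estimates of $\cA$ in a slot. Take $B$ blocks and reserve $B$ slots for each line. Partition the space of lists into cubes of side $P^{-\alpha/2}$. For each line, match as many slots as possible to blocks whose prescribed list lies in the same cube, and assign the other slots arbitrarily. By the law of large numbers, the expected fraction of unmatched slots tends to zero as $B\to\infty$ with $P$ fixed. The matching does not depend on the errors or the noise. Hence, in a matched slot, $\mathbf h_k$ equals its prescribed vector up to $O_p(P^{-\alpha/2})$.

\subsubsection{Coding}
We send vectors $\bx_\ell$ that satisfy
\begin{equation}\label{eq:check}
\sum_{\ell\ni p}\bx_\ell=\mathbf 0\qquad\text{for every point }p\in[M-1]^q.
\end{equation}
On each antenna these are $(M-1)^q$ linear equations with integer coefficients. Choose a systematic generator matrix for the solutions, scale it to have integer entries, and apply it to independent symbols from $\cQ(a,w)$. The entries of $\bx_\ell$ then lie in $P^{(a-w+\epsilon)/2}\mathbb Z[i]$ and are $O(P^{(a-\epsilon)/2})$. The number of symbols per slot is at least
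\begin{equation}\label{eq:al}
M\Big(1-\frac{M-1}{q}\Big).
\end{equation}

Let $\ell$ have direction $j$, let $k\in\cA_j$, and let $p$ be the point of $\ell$ with $p_j=m$. All other lines through $p$ prescribe $\bg_{k,m}$ to user $k$. By \eqref{eq:check}, adding its observations on those lines gives $-\bg_{k,m}^\Hm\bx_\ell$ plus a negligible disturbance. Slot $\ell$ itself gives $(\bg'_{k,\ell})^\Hm\bx_\ell$. The user thus has $M$ equations, whose matrix has an $O_p(1)$ inverse, and it recovers $\bx_\ell$ by rounding. Each systematic symbol is assigned to a member of the decoding set of its slot.

\section{DoF Analysis}\label{sec:dof}
\subsection{Achievable DoF}
\begin{proposition}\label{prop:inner}
Let $K_\alpha\ge N_1>\dots>N_m=M$, and let $w_1,\dots,w_{m-1}\in[0,\alpha]$ have sum at most $1-\alpha$. Suppose that for each $l<m$ one of the following holds:
\begin{itemize}
\item $N_l-N_{l+1}\le M-1$ and $g_l=(N_l-N_{l+1})/(N_{l+1}+1)$;
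\item $N_l=qN_{l+1}$ for an integer $q\ge M$, and $g_l=(M-1)(1-M/q)$.
\end{itemize}
Then $d_\Sigma\ge1+(M-1)\alpha+\sum_{l<m}w_lg_l$.
\end{proposition}
\begin{proof}
Below a common layer of width $1-\alpha-\sum_l w_l$, stack repetition or alignment layers of widths $w_l$ with audiences of size $N_l$. End with the private layer. Slots with the same audience are grouped into blocks, separately for each layer. By \eqref{eq:rep} and \eqref{eq:al}, the symbols carry the stated DoF as $\epsilon\to0$.

It remains to control errors. For each $P$, take a frame long enough that the expected fraction of unmatched slots is $o(1)$. Call a slot or template bad if it is involved in a failed match, or if one of its finitely many $O_p(1)$ quantities exceeds $\log P$. The expected fraction of bad objects is $o(1)$. For large $P$, a detection step is correct whenever it involves no bad object and the earlier decisions that it uses are correct. The number of layers and the block sizes do not depend on $P$, so each bad object affects a bounded number of symbols. Hence the expected fraction of wrong symbols is $o(1)$.

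Suppose that a user's independent symbols have alphabets $\cQ_i$ and error probabilities $p_i$. By Fano's inequality, their mutual information with the decisions is at least $\sum_i[(1-p_i)\log|\cQ_i|-1]$. Independent random outer codes across frames achieve these rates for all users simultaneously. The templates can then be fixed by averaging.
\end{proof}

\subsection{An Outer Bound}
Given $\boldsymbol\rho\in[0,1]^K$ and a \emph{height} $z\in[0,1)$, call user $k$ \emph{active} if $\rho_k\le z$ and \emph{deep} if $\rho_k+\alpha_k\le z$. Let $\pi$ be an ordered list of distinct users. Count its active users up to and including the first deep one, or all its active users if none is deep. Let $\varphi_\pi(z)$ be the smaller of this count and $M$.

\begin{proposition}\label{prop:outer}
Let $\alpha_1,\dots,\alpha_K\in[0,1]$ be arbitrary. For every tuple in $\mathcal D$ there is a random vector $\boldsymbol\rho\in[0,1]^K$ such that, for every set $\cS$ of users and every ordering $\pi$ of $\cS$,
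\begin{equation}\label{eq:outer}
d(\cS)\le\E\int_0^1\varphi_\pi(z)\,dz.
\end{equation}
\end{proposition}
The proof is in Appendix I. Informally, user $k$ learns $\hh_k^\Hm\bx$ down to height $\rho_k$, and the whole vector $\bx$ down to height $\rho_k+\alpha_k$. The same $\boldsymbol\rho$ serves for all orderings, which allows us to average over them.

\subsection{Optimum DoF Region with $M+1$ $\alpha$-Users}
Put $b_s=1+(s-1)\alpha$ and $c_s=\max\{1,s-1\}$.
\begin{theo}\label{th:region}
Let $K_\alpha=M+1$, and let the number of $0$-users be arbitrary. Then $\mathcal D$ is the set of nonnegative tuples that satisfy
\begin{subequations}\label{eq:region}
\begin{align}
d_0+d(\cS)&\le b_s,\label{eq:a}\\
d_0+d(\Ka)&\le b_M+\frac{\beta}{M+1},\label{eq:b}\\
d_0+d(\cS)+c_s\big(d_0+d(\Ka)\big)&\le b_s+c_sb_M,\label{eq:c}\\
d_0+(M+1)\big(d_0+d(\Ka)\big)&\le1-\alpha+(M+1)b_M,\label{eq:d}\\
Md_0+d(\Ka)&\le M,\label{eq:e}
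\end{align}
\end{subequations}
for all $\cS\subset\Ka$ with $1\le s=|\cS|\le M$.
\end{theo}
The proof is in Appendix II. Switching off one $\alpha$-user gives back \eqref{eq:old}. The new gain comes at a price: by \eqref{eq:c}, the sum-DoF cannot exceed $b_M$ while any user has a full DoF.

\subsection{Optimum Sum-DoF with Any Number of $\alpha$-Users}
\begin{theo}\label{th:sum}
Let $K_\alpha\ge M\ge2$ and $0<\alpha\le1$.
\begin{enumerate}
\item If $K_\alpha\le2M-1$, then
\[
d_\Sigma=1+(M-1)\alpha+\frac{K_\alpha-M}{M+1}\,\beta.
\]
\item If $M=2$ and $\alpha\le1/(K_\alpha-1)$, then
$d_\Sigma=1+\alpha\big(1+\sum_{i=3}^{K_\alpha}1/i\big)$.
\item For all parameters,
\[
\tfrac14\min\{1,\alpha\log_MK_\alpha\}\le\frac{d_\Sigma-1}{M-1}\le\min\{1,\alpha\log_MK_\alpha\}.
\]
\end{enumerate}
All upper bounds also hold for $d_0+d(\Ka)$.
\end{theo}
The proof is in Appendix III. Part 3 says that additional users act like an improvement of the CSIT quality from $\alpha$ to about $\alpha\log_MK_\alpha$. Its upper bound is exact at $K_\alpha=M$. It is also asymptotically exact for $K_\alpha=M\lceil M\log M\rceil^{j}$ with $j$ fixed and $M\to\infty$, by Proposition~\ref{prop:inner}.

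\begin{theo}\label{th:large}
Fix $M\ge2$ and $0<\alpha<1$. Put $L=\lceil1/\alpha\rceil$ and $\alpha_\star=1-(L-1)\alpha$. As $K_\alpha\to\infty$,
\[
M-d_\Sigma=(1+o(1))\,(L-1)\,\alpha_\star\,M(M-1)\Big(\frac{M}{K_\alpha}\Big)^{1/(L-1)}.
\]
\end{theo}
The proof is in Appendix IV. For example, $2-d_\Sigma\sim2/K_\alpha$ when $M=2$ and $\alpha=1/2$. The limit $P\to\infty$ is taken first, with $K_\alpha$ fixed. The gain therefore does not come from selecting favorable channels among a population that grows with $P$.

\section{Conclusion}\label{sec:concl}
Once the users with partial CSIT outnumber the antennas, serving $M$ of them at a time with RS is no longer DoF-optimal. Nested RS attains the optimum region with one extra user, and the optimum sum-DoF with up to $M-1$ extra users. With many users it approaches $M$ DoF at the optimum rate. The whole region for $K_\alpha\ge M+2$ and a general exact formula for $d_\Sigma$ remain open. The alignment layer needs very long frames, and we make no claim about its performance at finite power.

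\section*{Appendix I\\Proof of the Outer Bound}
Fix $P$ and a sequence of codes with vanishing error probability. The constants $C$, and those in $O(\cdot)$, depend only on $M$, $K$ and $c$. The symbol $\Delta$ denotes any term bounded by $O(T\log\log P)+o(T)$, where $o(T)$ refers to $T\to\infty$ with $P$ fixed. Put
\[
J=\lceil\tfrac12\log P\rceil,\qquad A_k=\lceil\tfrac{\alpha_k}2\log P\rceil,\qquad\sigma_k=P^{-\alpha_k/2},
\]
so that $1\le\sigma_k2^{A_k}\le2$. Let $\fl{\bv}_r$ be the result of dividing all real and imaginary parts of $\bv$ by $2^r$ and rounding down.

Let $\Omega$ consist of $\widehat{\mathbf H}$ and all the variables $\fl{\bx(t)}_J$ and $\fl{\hh_k^\Hm(t)\bx(t)}_J$. By the power constraint and Cauchy--Schwarz, these integer variables have first absolute moments that are bounded on average over $t$. Hence $H(\Omega|\widehat{\mathbf H})=O(T)$. The collection $\mathbf E$ of all errors, and the noise, are independent of the messages and $\Omega$.

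Let $\Xi=\Xi(t)$ be one plus the largest norm among the estimates and the inverses of the $M\times M$ matrices formed from estimates with $\alpha_k>0$. The density bound gives $\E\log\Xi=O(1)$. Given the estimates, two counting facts hold.
\begin{itemize}
\item[(Q1)] Given $\fl{\bx}_r$ and $r'\le r$, the variable $\fl{\hh_k^\Hm\bx}_{r'}$ takes at most $C\Xi^24^{r-r'}$ values.
\item[(Q2)] Given $\fl{\hh_k^\Hm\bx}_r$ for $M$ users with $\alpha_k>0$, the variable $\fl{\bx}_r$ takes at most $C\Xi^{2M}$ values.
\end{itemize}

For $r\in\{0,\dots,J\}^T$, write $|r|=\sum_tr(t)$ and
\[
Z_k(r)=\Big(\fl{\hh_k^\Hm(t)\bx(t)}_{r(t)},\ \fl{\bx(t)}_{r(t)+A_k}\Big)_{t\in[T]}.
\]
If $s\ge r$ coordinatewise, then $Z_k(s)$ is a function of $Z_k(r)$.

\begin{lemma}\label{lem:key}
There are random vectors $r_1,\dots,r_K\in\{0,\dots,J\}^T$, functions of the messages and $\widehat{\mathbf H}$, with the following property. Put $V_k=Z_k(r_k)$ and $\Theta=(\Omega,r_1,\dots,r_K)$. Then
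\begin{align}
H(W_k|V_k,\Theta)&\le\Delta,\label{eq:dec}\\
H(V_k|Z_k(s),\Theta)&\le2\,\E|s-r_k|+\Delta\label{eq:hall}
\end{align}
for every $s\in\{0,\dots,J\}^T$ that is a function of $(r_1,\dots,r_K)$ and satisfies $s\ge r_k$.
\end{lemma}
\begin{proof}
Fix $k$ and drop it from the notation, except in $r_k$. For each deterministic $r$, let $p_r$ be the probability of the realized value of $Z(r)$ given $\Omega$. Let $p_r^W$ be its probability given $(\Omega,W)$. Define the random functions
\[
F(r)=-\log p_r+2|r|,\qquad F^W(r)=-\log p^W_r+2|r|.
\]
Let $r^*$ minimize $F$ and let $r_k$ minimize $F^W$, with ties broken lexicographically. Each has entropy at most $T\log(J+1)\le\Delta$. We repeatedly use Gibbs' inequality: $H(U|U')\le\E[-\log q(U|U')]$ for every conditional probability mass function $q$.

\textit{Step 1: an upper bound on the output entropy.}
Gibbs' inequality gives $H(Z(r^*)|r^*,\Omega)\le\E[-\log p_{r^*}]$. From $(Z(r^*),r^*,\Omega,\mathbf E)$ one can predict $y(t)$ with error at most
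\[
C\,2^{r^*(t)}\big(1+\|\mathbf e(t)\|+|n(t)|\big).
\]
The last factor is independent of $r^*$ and has bounded second moment. The Gaussian maximum-entropy bound therefore yields, for the output sequence $Y$,
\begin{equation}\label{eq:up}
h(Y|\mathbf E,\Omega)\le\E\min F+\Delta.
\end{equation}

\textit{Step 2: a lower bound given the message.}
Let $\phi$ be the noise density. Given $(W,\Omega,\mathbf E)$, the density of $Y$ is a finite Gaussian mixture over codewords $\bx'$. Jensen's inequality, applied to the errors and the noise, gives
\begin{equation}\label{eq:jensen}
h(Y|W,\mathbf E,\Omega)\ge-\E\log\sum_{\bx'}\Pr[\bx'|W,\Omega]\prod_t\kappa_t\big(\bx(t)-\bx'(t)\big),
\end{equation}
where $\kappa_t(\bv)=\E_{\mathbf e,n}\,\phi\big(\hh^\Hm(t)\bv+\sigma\mathbf e^\Hm\bv+n\big)$. The density of $\mathbf e$ is at most a constant times that of $\mathcal{CN}(\mathbf 0,c\mathbf I)$. With $u=2+c\sigma^2\|\bv\|^2$, it follows that
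\[
\kappa_t(\bv)\le\frac Cu\,e^{-|\hh^\Hm\bv|^2/u}\le\frac{C}{\max\{1,\sigma^2\|\bv\|^2,|\hh^\Hm\bv|^2\}}.
\]
Take $\bv=\bx(t)-\bx'(t)$. Let $r(t)$ be the least nonnegative integer such that the real and imaginary parts of $\hh^\Hm\bv$ are at most $2^{r(t)}$ in absolute value, and those of $\bv$ are at most $2^{r(t)+A}$. The two codewords have the same $\Omega$, so $r(t)\le J$. Minimality gives $\kappa_t(\bv)\le C4^{-r(t)}$. Moreover, the values of $Z(r)$ at $\bx$ and $\bx'$ are \emph{adjacent}: they differ by at most one in each of their $2(M+1)T$ integer coordinates.

Let $\bar p_r$ be the total probability, given $(W,\Omega)$, of the values adjacent to the realized one. The sum in \eqref{eq:jensen} is at most
\[
C^T\sum_r4^{-|r|}\bar p_r\le C^T\,2^{-\min F^W}\sum_r\frac{\bar p_r}{p_r^W}.
\]
Each value has at most $9^{(M+1)T}$ adjacent values, so $\E[\bar p_r/p_r^W]\le9^{(M+1)T}$ for each $r$. There are $(J+1)^T$ vectors $r$. A second use of Jensen's inequality gives
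\begin{equation}\label{eq:low}
h(Y|W,\mathbf E,\Omega)\ge\E F^W(r_k)-\Delta.
\end{equation}

\textit{Step 3: decodability.}
Fano's inequality, \eqref{eq:up} and \eqref{eq:low} give
\[
H(W|\Omega)\le\E[\min F-F^W(r_k)]+\Delta.
\]
For deterministic $r$, let $\psi_r$ be the probability of the realized $W$ given $(Z(r),\Omega)$. Bayes' rule gives $p_r^W/p_r=\psi_r/\Pr[W|\Omega]$. Hence
\[
\E[F(r_k)-F^W(r_k)]=H(W|\Omega)+\E\log\psi_{r_k}.
\]
Combining the last two displays,
\[
\E[F(r_k)-\min F]+\E[-\log\psi_{r_k}]\le\Delta.
\]
Both terms are nonnegative, so each is at most $\Delta$. The second gives \eqref{eq:dec} by Gibbs' inequality. For deterministic $r\le s$, the ratio $p_r/p_s$ is the conditional probability of $Z(r)$ given $(Z(s),\Omega)$. Thus
\[
H(V|Z(s),\Theta)\le\E\Big[-\log\frac{p_{r_k}}{p_s}\Big]=\E[F(r_k)-F(s)]+2\,\E|s-r_k|.
\]
Since $F(s)\ge\min F$, this proves \eqref{eq:hall}.
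\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
We have $H(\Theta|\widehat{\mathbf H})\le\Delta$. Together with \eqref{eq:dec}, this gives
\begin{equation}\label{eq:rates}
T\sum_{k\in\cS}R_k\le H\big((V_k)_{k\in\cS}\,\big|\,\Theta\big)+\Delta.
\end{equation}
Relabel the users so that $\pi=(1,\dots,|\cS|)$. Let $\tau_j(t)$ be the minimum of three quantities: $J$, the smallest $r_i(t)+A_i$ with $i<j$, and the $M$-th smallest $r_i(t)$ with $i<j$. Undefined quantities are omitted.

If one of the first two attains the minimum, then $\fl{\bx(t)}_{\tau_j(t)}$ is determined by $(V_1,\dots,V_{j-1},\Theta)$. Otherwise, the $M$ users in the third quantity all have $A_i>0$, and (Q2) applies. Put $s=\max\{\tau_j,r_j\}$, coordinatewise. With (Q1) we obtain $H(Z_j(s)|V_1,\dots,V_{j-1},\Theta)=O(T)$. The chain rule and \eqref{eq:hall} now give
\[
T\sum_{k\in\cS}R_k\le2\sum_j\sum_t\E\big(\tau_j(t)-r_j(t)\big)^++\Delta.
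\]
Divide by $2JT$, and consider the law of $(r_1(t),\dots,r_K(t))/J$ for a uniformly random $t$. This law does not depend on $\cS$ or $\pi$. Let $T\to\infty$ and then $P\to\infty$ along subsequences on which it converges weakly. By continuity,
\[
d(\cS)\le\E\sum_j(\tau_j-\rho_j)^+,
\]
where $\tau_j$ is now defined from $1$, $\rho_i$ and $\alpha_i$. The same compactness argument extends this to the closure $\mathcal D$.

Finally, $\rho_j\le z<\tau_j$ holds exactly when user $j$ is active at $z$, no earlier user is deep, and fewer than $M$ earlier users are active. The sum therefore equals $\int_0^1\varphi_\pi(z)\,dz$.
\end{proof}

\textit{Reduction to columns.}
Return to the two-class model. For $u\in[0,\alpha)$, the \emph{column} of $u$ consists of the $n=n(u)$ heights $u,u+\alpha,\dots$ that lie in $[0,1)$. Then $\int_0^\alpha n\,du=1$, and $n\ge2$ on a set of measure $\beta$.

Fix $\boldsymbol\rho$ and $u$, and put the $0$-users first in every ordering. Some $0$-user is active, and hence deep, at the top $m_0$ heights of the column. There $\varphi_\pi=1$. Number the other $n'=n-m_0$ heights from the top. Let $m_k\in\{0,\dots,n'\}$ be the number of them at which $\alpha$-user $k$ is active. At the $l$-th of these heights, $k$ is active if and only if $m_k\ge l$, and deep if and only if $m_k>l$.

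For an ordering $\pi$ of $\cS\subseteq\Ka$, write the sum of $\varphi_\pi$ over the column as $n+G_\pi$. Proposition~\ref{prop:outer} becomes
\begin{equation}\label{eq:col}
d_0\le\E\int_0^\alpha m_0\,du,\qquad d_0+d(\cS)\le1+\E\int_0^\alpha G_\pi\,du.
\end{equation}
We always have $G_\pi\le(M-1)n'$.

\begin{lemma}\label{lem:avg}
For a uniformly random ordering of $\cS$, we have $\E_\pi G_\pi\le\Gamma(|\cS|)$ for each of the functions
\begin{align*}
\Gamma_1(N)&=\min\{N,M\}-1+\frac{(N-M)^+}{M+1},\\
\Gamma_2(N)&=\mathbf 1\{N\ge2\}+\sum_{i=3}^N\frac1i\qquad(\text{for }M=2),\\
\Gamma_3(N)&=(M-1)\log_MN.
\end{align*}
\end{lemma}
\begin{proof}
Let $N_l=|\{k\in\cS:m_k\ge l\}|$ and $j=\max_{\cS}m_k$. The case $j=0$ is trivial. The $j$-th height contributes $\min\{N_j,M\}$, and lower heights contribute nothing. A height $l<j$ contributes $1+\gamma(N_l,N_{l+1})$ on average. Here $\gamma(N,N')=\E\min\{X,M-1\}$, where $X$ counts the users before the first deep one in a random ordering of $N$ users, $N'$ of whom are deep. Thus
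\[
\gamma(N,N')\le\min\Big\{M-1,\frac{N-N'}{N'+1}\Big\}.
\]
Each $\Gamma$ is nondecreasing and satisfies $\Gamma(N)\ge\min\{N,M\}-1$. By telescoping, it suffices to check that $\gamma(N,N')\le\Gamma(N)-\Gamma(N')$ for $1\le N'\le N$.

For $\Gamma_1$ this is immediate if $N\le M$ or $N'\ge M$. Otherwise put $x=M-N'$ and $y=N-M$. If $y\le N'(M+1)$, then $\frac{x+y}{N'+1}\le x+\frac y{M+1}$. If $y>N'(M+1)$, then $x+\frac y{M+1}>M$.

For $\Gamma_2$, we have $\gamma=(N-N')/N\le\sum_{i=N'+1}^N1/i$.

For $\Gamma_3$, we have $\gamma\le\min\{M,N/N'\}-1\le(M-1)\log_M(N/N')$, by concavity of the logarithm.
\end{proof}

\section*{Appendix II\\Proof of Theorem~\ref{th:region}}
\textit{Achievability:}
Let $\Ka=[M+1]$. We use three tuples.

Tuple $A$ serves one $0$-user and has $d_0=1$. Tuple $B$ is ordinary RS, with $d_k=\alpha$ for $k\le M$ and $d_0=1-\alpha$.

Tuple $C$ has a common layer on $[\alpha+\beta,1]$, so that $d_0=1-\alpha-\beta$. Below it is a repetition layer on $[\alpha,\alpha+\beta]$ with $\cA=\Ka$ and $N'=M$. This layer carries $M+2$ symbols in $M+1$ slots. Give user 1 the $M+1$ symbols that it decodes, and give the remaining one to user 2. They gain $\beta$ and $\beta/(M+1)$ DoF, respectively.

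In the slot with decoding set $[M]$, the bottom layer is the usual private layer. In the slot with decoding set $\Ka\setminus\{i\}$, $i\le M$, the bottom layer is
\[
\sum_{j\le M}\bv_js_j+\bv'\xi.
\]
Here $\bv_j$ is orthogonal to the estimates of $[M]\setminus\{j\}$, and $\bv'$ to those of $[M]\setminus\{i\}$. We take $s_j\in\cQ(\alpha,\alpha)$ for $j\ne i$ and $s_i\in\cQ(\alpha,\alpha-\beta)$. For a symbol $s'\in\cQ(\beta,\beta)$ of user $M+1$, set
\[
\xi=\Big(s'-\frac{\hh_{M+1}^\Hm\sum_j\bv_js_j}{\hh_{M+1}^\Hm\bv'}\Big)\bmod P^{\beta/2}\mathbb Z[i],
\]
reduced to the centered square, so that $|\xi|\le P^{\beta/2}$. The three kinds of user decode as follows.
\begin{itemize}
\item A user $j\in[M]\setminus\{i\}$ removes the upper layers and sees $s_j$ with disturbance $O_p(1)$.
\item User $M+1$ removes the upper layers, divides by $\hh_{M+1}^\Hm\bv'$, and reduces modulo the lattice. It obtains $s'$ with disturbance $O_p(1)$.
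\item User $i$ removes the common layer and $s_{\Ka}$. The other repetition symbol leaks at amplitude $O_p(P^{\beta/2})$, and $\xi$ is no larger. It therefore detects $s_i$.
\end{itemize}
The bottom layer thus gives $\alpha-\beta/(M+1)$ DoF to each of users $1,\dots,M$, and $M\beta/(M+1)$ to user $M+1$. Errors are handled as in Proposition~\ref{prop:inner}.

Put $F_s=d_0+d([s])$ and $F=F_{M+1}$. At $B$ we have $F_s=b_s$ for $s\le M$, and $F=b_M$. At $C$,
\[
F_s=b_s-\frac{c_s\beta}{M+1}\quad(s\le M),\qquad F=b_M+\frac\beta{M+1}.
\]
The following linear forms therefore attain their upper bounds from \eqref{eq:region} at the tuples shown, where $s\le M$. The bound $(s-1)d_0+F_s\le s$ is a sum of $s$ instances of \eqref{eq:a}.
\[
\begin{array}{l|l}
\text{linear form}&\text{bound attained at}\\\hline
F&C\\
F_s+c_sF,\qquad d_0+(M+1)F&B\text{ and }C\\
F_s&B\\
(s-1)d_0+F_s,\qquad(M-1)d_0+F&A\text{ and }B\\
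d_0&A
\end{array}
\]

The region $\mathcal D$ is closed, convex, and closed under decreasing coordinates. It therefore suffices to show that, for all nonnegative weights, an achievable tuple attains the maximum weighted sum over \eqref{eq:region}. Relabel the $\alpha$-users so that their weights satisfy $\omega_1\ge\dots\ge\omega_{M+1}$. Raise the weights of all $0$-users to $\omega_0$, the largest weight of any user. This does not change the values of $B$ and $C$ if we give the common layer to a user whose original weight is $\omega_0$. That user is user 1 if there are no $0$-users.

The objective is now $\mu d_0+\sum_{s\le M+1}\lambda_sF_s$, where $\mu=\omega_0-\omega_1$, $\lambda_s=\omega_s-\omega_{s+1}$ and $\omega_{M+2}=0$. Put
\[
\mu_1=\frac{\lambda_{M+1}-\sum_{s\le M}c_s\lambda_s}{M+1},\qquad\mu_2=\sum_{s\le M+1}(\min\{s,M\}-1)\lambda_s.
\]
\begin{itemize}
\item If $\mu\le\mu_1$, the objective is a nonnegative combination of rows 1 and 2. Hence $C$ is optimal.
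\item At $\mu=\mu_1^+$ it is a nonnegative combination of rows 2 and 3, and at $\mu=\mu_2$ it is one of row 4. Hence $B$ is optimal for all $\mu_1^+\le\mu\le\mu_2$.
\item If $\mu>\mu_2$, it is a nonnegative combination of rows 4 and 5. Some $0$-user then has weight $\omega_0$, and $A$ is optimal.
\end{itemize}

\textit{Converse:}
We bound the integrands in \eqref{eq:col}. Lemma~\ref{lem:avg} with $\Gamma_1$ gives \eqref{eq:a}. For a uniformly random ordering of $\Ka$, the average gain $\bar G=\E_\pi G_\pi$ satisfies
\[
\bar G\le0\ \ (n'=0),\qquad\bar G\le M-1\ \ (n'=1),\qquad\bar G\le M-1+\tfrac1{M+1}\ \ (n'\ge2).
\]
This gives \eqref{eq:b}. In all three cases $m_0+(M+1)\bar G\le n+M^2-2$, which integrates to \eqref{eq:d}. Also $(M-1)m_0+\bar G\le(M-1)n$, which gives \eqref{eq:e}.

For \eqref{eq:c}, let $\pi'$ be a uniformly random ordering of $\cS$. Let $\pi$ be an ordering of $\Ka$ whose first user is uniform on $\cS$ and whose other users follow in uniformly random order. We must show that
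\begin{equation}\label{eq:goal}
\E G_{\pi'}+c_s\E G_\pi\le s-1+c_s(M-1).
\end{equation}
This is trivial for $n'=0$, so let $n'\ge1$.

In a list of users, call $k$ a \emph{record} if $m_k\ge1$ and no earlier user has a larger value. Let $j$ be the largest value in the list. Before the cap at $M$ is applied, the count at the $l$-th height is the number of records with $m_k=l$, plus one if $l<j$. So for $j\ge1$ the gain is at most the number of records minus $1+n'-j$. For $j=0$ it is $-n'$. This has two consequences.
\begin{itemize}
\item $G_{\pi'}\le s-1$. Moreover, $G_{\pi'}\le s-2$ if the values are not nondecreasing along $\pi'$, or if all of them are below $n'$.
\item $G_\pi\le M$. Moreover, $G_\pi\le M-1$ unless the values are nondecreasing along $\pi$ and not all equal. When they are all equal, this follows from the cap.
\end{itemize}
Let $p$ be the probability of the exceptional event in the second item. If $p=0$, then \eqref{eq:goal} holds. Otherwise the values on $\Ka$ are not all equal, and their minimum is attained by $i\ge1$ users of $\cS$.

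A uniformly random ordering of $N$ values that are not all equal is nondecreasing with probability at most $1/N$. If $i=1$, then $p\le1/s$. If $i\ge2$, the $M$ users that follow a minimal first user do not all have the same value, so again $p\le(i/s)/M\le1/s$. Hence $c_s\E G_\pi\le c_s(M-1)+c_s/s$.

If the values are constant on $\cS$, they are below $n'$, and $G_{\pi'}\le s-2$. Otherwise $s\ge2$ and $\E G_{\pi'}\le s-1-(s-1)/s$. In both cases \eqref{eq:goal} follows. \qed

\section*{Appendix III\\Proof of Theorem~\ref{th:sum}}
\textit{Achievability:}
We apply Proposition~\ref{prop:inner}. For part 1, use one repetition layer of width $\beta$ with $N_1=K_\alpha$, or none if $K_\alpha=M$. For part 2, use repetition layers of width $\alpha$ with audience sizes $K_\alpha,K_\alpha-1,\dots,3$. The layer with audience size $i$ has $g_l=1/i$.

For part 3, let $j\ge0$ be the largest integer with $M(2M)^j\le K_\alpha$. Then $\log_MK_\alpha<2j+3$. Use $j$ alignment layers with $q=2M$ and total width $\min\{j\alpha,1-\alpha\}$. Each has $g_l=(M-1)/2$, so
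\[
\frac{d_\Sigma-1}{M-1}\ge\alpha+\tfrac12\min\{j\alpha,1-\alpha\}\ge\tfrac12\min\{(j+2)\alpha,1\}\ge\tfrac14\min\{\alpha\log_MK_\alpha,1\}.
\]

\textit{Converse:}
Use \eqref{eq:col} with a uniformly random ordering of $\Ka$. For part 1, apply Lemma~\ref{lem:avg} with $\Gamma_1$ to the columns with $n\ge2$, which have measure $\beta$. On the other columns use $G_\pi\le M-1$. Parts 2 and 3 follow from $\Gamma_2$ and $\Gamma_3$, together with $\varphi_\pi\le M$. \qed

\section*{Appendix IV\\Proof of Theorem~\ref{th:large}}
Put $x=(K_\alpha/M)^{1/(L-1)}$, and note that $0<\alpha_\star\le\alpha$.

\textit{Achievability:}
For $L=2$, apply Proposition~\ref{prop:inner} with one alignment layer of width $1-\alpha=\alpha_\star$ and $q=\lfloor x\rfloor$.

Let $L\ge3$. Above the private layer we place alignment layers $s=1,\dots,2L-3$, numbered from the top. Their widths are $w_s=\alpha_\star$ for odd $s$ and $w_s=\alpha-\alpha_\star$ for even $s$. These widths sum to $1-\alpha$. For $j\in[L-1]$, put
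\[
f_{2j-1}=\big\lfloor x^{(j-1)/(L-2)}\big\rfloor,\qquad f_{2j}=\big\lfloor x^{1-(j-1)/(L-2)}\big\rfloor.
\]
Choose $M\prod_sf_s\le K_\alpha$ users, and call them the group of generation 1. Split each group of generation $s$ into $f_s$ equal groups of generation $s+1$. The groups of generation $2L-1$ have $M$ users each.

Assign the slots to these last groups in equal proportions. In each slot, the private layer serves the assigned group. The audience of layer $s$ is the ancestor of that group in generation $s$, and the decoding set is its ancestor in generation $s+2$. Layer $s$ thus has $q_s=f_sf_{s+1}$ groups. We have $q_s\sim x$ for odd $s$ and $q_s\sim x^{1+1/(L-2)}$ for even $s$. By \eqref{eq:al}, the sum-DoF will be at least
\[
M-M(M-1)\sum_s\frac{w_s}{q_s}=M-(1+o(1))\,\frac{(L-1)\alpha_\star M(M-1)}{x}.
\]

One point needs attention. The audience of layer $s$ decodes layers $1,\dots,s-2$, but need not decode layer $s-1$. We change the constellations so that every user in the audience of a layer can detect $\bg^\Hm\bx_\ell$, where $\bg$ is its prescribed vector. Suppose that layer $s-1$ has top exponent $a$. Subtracting $\bg^\Hm\bx_\ell$ then leaves a residual $O_p(P^{(a-\alpha)/2})$. This is negligible for layer $s$, because $w_{s-1}+w_s=\alpha$.

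We use the following consequence of \cite[Theorem 1.1]{Kle}. Let $\mu_1=1,\mu_2,\dots,\mu_\nu$ be holomorphic functions on $\mathbb C^p$ that are linearly independent over $\mathbb R$. For almost every $\zeta$ and every $\epsilon'>0$, there is $c(\zeta)>0$ such that
\begin{equation}\label{eq:kle}
\Big|\sum_iu_i\mu_i(\zeta)\Big|\ge c(\zeta)\,\big(\max_i|u_i|\big)^{-(\nu-2)/2-\epsilon'}\qquad\text{for all }u\in\mathbb Z^\nu\setminus\{0\}.
\end{equation}

Consider a block of a layer on $[a-w,a]$. Let $\zeta\in\mathbb C^p$ list the conjugated entries of its template. Let the $\mu_i$ be the $\nu=(D+1)^p$ monomials with all exponents at most $D$. Put $Q=P^{(w-2\epsilon)/\nu}$ and $\lambda=P^{(a-\epsilon)/2}/Q$. As a symbol we now take $\lambda\sum_iu_i\mu_i(\zeta)$, summed over the $D^p$ monomials with all exponents below $D$. The $u_i$ are independent uniform integers in $[-Q,Q]$. Apply the same integer generator matrix as in Section~\ref{sec:align}, so that \eqref{eq:check} still holds.

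The entries of $\bx_\ell$, and all the numbers $\bg^\Hm\bx_\ell$, are now of the form $\lambda\sum_{i\le\nu}u_i\mu_i(\zeta)$ with integers $u_i=O(Q)$. By \eqref{eq:kle}, distinct coefficient vectors give points whose distance is at least a constant times
\[
c(\zeta)\,P^{(a-w+\epsilon)/2}Q^{-\epsilon'}.
\]
The density bound gives $1/c(\zeta)=O_p(1)$. For small $\epsilon'$, both $\bx_\ell$ and $\bg^\Hm\bx_\ell$ can therefore be detected under a negligible disturbance.

The amplitude is $O_p(P^{(a-\epsilon)/2})$. We silence, and count as bad, the vanishing fraction of blocks whose template permits an amplitude above $P^{a/2-\epsilon/4}$. A symbol carries $(D/(D+1))^p(w-2\epsilon)$ DoF, which tends to $w$ as $D\to\infty$ and $\epsilon\to0$. The error analysis of Proposition~\ref{prop:inner} applies unchanged.

\textit{Converse:}
We combine Lemma~\ref{lem:key} with an averaging argument of the type used for Han's inequality. Only $\alpha$-users are counted below, and $A$ denotes their common value of $A_k$.

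Fix the values of the vectors $r_k$. In slot $t$, cut $[0,J)$ at the points $r_k(t)$ and $r_k(t)+A$. This gives at most $2K+1$ intervals $[r^-,r^+)$, which we call \emph{cells}. For a cell $i$, define
\begin{gather*}
w_i=2(r^+-r^-),\qquad X_i=\fl{\bx(t)}_{r^-},\\
N_i=|\{k:r_k(t)\le r^-\}|,\qquad N'_i=|\{k:r_k(t)+A\le r^-\}|.
\end{gather*}
The users counted by $N_i$ are the active ones, and those counted by $N_i'$ are the deep ones. We have $\sum_iw_i=2JT$.

Order the cells with $N_i\ge M$ by decreasing $N_i$, breaking ties so that higher cells of a slot come first. Let $X_{<i}$ denote the earlier variables. In the next paragraph, entropies are conditioned on $\Omega$ and on the fixed values of the $r_k$. The $O(1)$ terms are bounded by constants times $1+\E[\log\Xi(t)\,|\,r_1,\dots,r_K]$, so their expected total is $O(T)$.

Put $h_i=H(X_i|X_{<i})$. Since $X_{<i}$ and $\Omega$ determine $\fl{\bx(t)}_{r^+}$, we have $h_i\le Mw_i$. For an active user $k$, the variable $Y_{k,i}=\fl{\hh_k^\Hm(t)\bx(t)}_{r^-}$ is determined by $V_k$. Fact (Q1) gives
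\[
I(V_k;X_i|X_{<i})\ge H(Y_{k,i}|X_{<i})-O(1),\qquad H(Y_{k,i}|X_{<i})\le w_i+O(1).
\]
For a deep user the mutual information equals $h_i$, so the first bound improves by $(h_i-w_i)^+$. By (Q2), the entropies $H(Y_{k,i}|X_{<i})$ of any $M$ active users sum to at least $h_i-O(1)$. Averaging over these $M$-subsets gives
\begin{equation}\label{eq:cell}
\sum_kI(V_k;X_i|X_{<i})\ge\frac{N_i}Mh_i+N'_i(h_i-w_i)^+-O(1).
\end{equation}

For $M-1\le\theta\le K_\alpha$, let $U_\theta$ collect the $X_i$ with $N_i>\theta$. In each slot these cells form a top segment. Apply \eqref{eq:hall} with $s(t)$ equal to the larger of $r_k(t)$ and the bottom of that segment, where the bottom is $J$ if the segment is empty. By (Q1), and after summing over $k$,
\begin{equation}\label{eq:supply}
\sum_kH(V_k|U_\theta,\Theta)\le\E\sum_{N_i\le\theta}N_iw_i+\Delta.
\end{equation}
Let $H_0=\sum_kH(V_k|U_{M-1},\Theta)$. By the chain rule and \eqref{eq:cell}, the left side of \eqref{eq:supply} is at least
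\[
H_0+\E\sum_{M\le N_i\le\theta}\Big[\frac{N_i}Mh_i+N'_i(h_i-w_i)^+\Big]-\Delta.
\]
Multiply the resulting inequalities by $M/\theta-M/(\theta+1)$ for $M\le\theta<K_\alpha$, and by $M/K_\alpha$ for $\theta=K_\alpha$. Their sum is
\begin{equation}\label{eq:weighted}
H_0+\E\sum_{N_i\ge M}\Big[h_i+M\frac{N'_i}{N_i}(h_i-w_i)^+\Big]\le\E\sum_i\min\{N_i,M\}w_i+\Delta.
\end{equation}

Put $\Lambda=2MJT-T\sum_{k\in\Ka}R_k$. By \eqref{eq:rates},
\[
T\sum_{k\in\Ka}R_k\le H_0+\E\sum_{N_i\ge M}h_i+\Delta.
\]
Combine this first with \eqref{eq:weighted}, and then with \eqref{eq:supply} at $\theta=M-1$. We obtain
\begin{align*}
\Lambda&\ge\E\sum_{N_i<M}w_i+M\,\E\sum_{N_i\ge M}\frac{N'_i}{N_i}(h_i-w_i)^+-\Delta,\\
\Lambda&\ge\E\sum_{N_i\ge M}(Mw_i-h_i)-\Delta.
\end{align*}
Let $\eta=(L-1)/x$ and $\delta_i=\min\{N'_i/N_i,\eta\}$. Since $h_i\le Mw_i$,
\[
\frac{N'_i}{N_i}(h_i-w_i)^+\ge(M-1)\delta_iw_i-\eta(Mw_i-h_i).
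\]
Therefore
\begin{equation}\label{eq:loss}
(1+M\eta)\Lambda\ge\E\Big[\sum_{N_i<M}w_i+M(M-1)\sum_{N_i\ge M}\delta_iw_i\Big]-\Delta.
\end{equation}

In each slot there are $(\alpha_\star+o(1))J$ disjoint progressions $u,u+A,\dots,u+(L-1)A$ of integer heights below $J$, as $P\to\infty$. Each height has weight $2$ in \eqref{eq:loss}. If fewer than $M$ users are active at $u$, the progression contributes at least $2$.

Otherwise, consider the ratios $N_i'/N_i$ at the upper $L-1$ heights of the progression. The deep users at one height are the active users at the next lower one, so the product of these ratios is at least $M/K_\alpha$. By the inequality of arithmetic and geometric means, their sum is at least $\eta$. The sum of the corresponding $\delta_i$ is then also at least $\eta$, and the progression contributes at least $2M(M-1)\eta$.

Divide \eqref{eq:loss} by $2JT$, and let $T\to\infty$ and then $P\to\infty$. This gives
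\[
M-d_\Sigma\ge\frac{\alpha_\star\min\{1,M(M-1)\eta\}}{1+M\eta}.
\]
Since $\eta\to0$ as $K_\alpha\to\infty$, this matches the achievable value. \qed

\begin{thebibliography}{99}
\bibitem{DJ} A.~Gholami Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016; arXiv:1403.1541.
\bibitem{JC16} H.~Joudeh and B.~Clerckx, ``Sum-rate maximization for linearly precoded downlink multiuser MISO systems with partial CSIT: A rate-splitting approach,'' \emph{IEEE Trans. Commun.}, vol.~64, 2016.
\bibitem{PC} E.~Piovano and B.~Clerckx, ``Optimal DoF region of the $K$-user MISO BC with partial CSIT,'' \emph{IEEE Commun. Lett.}, vol.~21, pp.~2368--2371, 2017.
\bibitem{MPC} Y.~Mao, E.~Piovano, and B.~Clerckx, ``Rate-splitting multiple access for overloaded cellular Internet of Things,'' arXiv:2008.01238, 2020.
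\bibitem{PJC} E.~Piovano, H.~Joudeh, and B.~Clerckx, ``Overloaded multiuser MISO transmission with imperfect CSIT,'' in \emph{Proc. 50th Asilomar Conf. Signals, Syst. Comput.}, 2016, pp.~34--38.
\bibitem{JC19} H.~Joudeh and B.~Clerckx, ``On the separability of parallel MISO broadcast channels under partial CSIT: A degrees of freedom region perspective,'' arXiv:1905.01283, 2019.
\bibitem{TJSP} R.~Tandon, S.~A. Jafar, S.~Shamai, and H.~V. Poor, ``On the synergistic benefits of alternating CSIT for the MISO BC,'' arXiv:1208.5071, 2012.
\bibitem{RHC} B.~Rassouli, C.~Hao, and B.~Clerckx, ``DoF analysis of the MIMO broadcast channel with alternating/hybrid CSIT,'' arXiv:1601.07325, 2016.
\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{GWJ} C.~Wang, T.~Gou, and S.~A. Jafar, ``Aiming perfectly in the dark -- blind interference alignment through staggered antenna switching,'' arXiv:1002.2720, 2010.
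\bibitem{NGJV} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' arXiv:0901.4379, 2009.
\bibitem{Tom} M.~Tomlinson, ``New automatic equaliser employing modulo arithmetic,'' \emph{Electron. Lett.}, vol.~7, 1971.
\bibitem{HM} H.~Harashima and H.~Miyakawa, ``Matched-transmission technique for channels with intersymbol interference,'' \emph{IEEE Trans. Commun.}, vol.~20, 1972.
\bibitem{MOMK} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{MA} M.~A. Maddah-Ali, ``On the degrees of freedom of the compound MISO broadcast channels with finite states,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2010.
\bibitem{Kau} R.~Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol.~15, 1968.
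\bibitem{LS} N.~Lutz and D.~M. Stull, ``Projection theorems using effective dimension,'' in \emph{Proc. MFCS}, 2018.
\bibitem{Kle} D.~Kleinbock, ``Baker--Sprind\v{z}uk conjectures for complex analytic manifolds,'' arXiv:math/0210369, 2002.
\end{thebibliography}
\end{document}
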